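# Cheeger cuts on data clouds: sharp rates, Gaussian fluctuations and minimax optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic error of the Cheeger cut of a proximity graph, built with a smooth kernel of radius $\varepsilon$ on $n$ samples from a closed $m$-dimensional manifold. We assume that the continuum Cheeger set is smooth, unique and non-degenerate. For a wide range of radii, the fraction of misclassified points is $O_{\mathbb P}(\varepsilon^2+(n\varepsilon^3)^{-1/2})$. The rescaled displacement of the interface converges in law to the solution of a Jacobi equation driven by a bias term and a white noise. The resulting rates are $n^{-2/7}$ for $m\le4$ and, up to logarithms, $n^{-2/(m+2)}$ for $m\ge5$. The first is minimax optimal among all clustering procedures. In general, no choice of radius improves the exponent of the second.

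**Keywords and phrases.** Cheeger cuts, sharp convergence rates, central limit theorem, minimax estimation, random minimal surfaces

**Mathematics Subject Classification.** 62G20, 49Q05, 60F05, 60D05

## 1. Introduction

The subject of this paper is the accuracy of the partition obtained by minimizing a balanced graph cut on random data. Given samples from a density on an $m$-dimensional manifold, one joins points at distance less than $\varepsilon$ by weighted edges. A Cheeger cut $E_n$ splits the sample into two parts so as to minimize the weight of the edges between them, divided by the size of the smaller part. It estimates the Cheeger set $E^*$, which solves a weighted isoperimetric problem on the manifold. We ask how many points $E_n$ misclassifies, what the law of the error is, and whether another method could do better.

Consistency is well understood. Arias-Castro, Pelletier and Pudlo [1] proved it when the minimization is restricted to regular sets. The unrestricted problem was treated by García Trillos, Slepčev, von Brecht, Laurent and Bresson [9], using the $\Gamma$-convergence theory of [8], and by Müller and Penrose [13].

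García Trillos, Murray and Thorpe [7] obtained the first rates. They compared the discrete and continuum energies and then applied the quantitative isoperimetric inequality of [4]. Up to logarithms, their rate for the cut is $n^{-(m-1)/(16m(2m+1))}$, which is $n^{-1/160}$ on a surface. They left the sharp rate open. Distributional limits are known for the optimal cut *value* on a fixed discretization [15]. For the spectral relaxation, which is a linear problem, there are minimax results [6] and central limit theorems [11]. We know of no sharp rate or limit law for the Cheeger partition of a data cloud.

We prove both. With the right radius, the misclassified fraction has order
$$n^{-2/7}\quad(2\le m\le4),\qquad n^{-2/(m+2)+o(1)}\quad(m\ge5).$$
In each case this is the order of $\varepsilon^2$, so the cut locates the interface far more precisely than the length of an edge. We also identify the limit of the rescaled interface and prove matching lower bounds.

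A stability inequality gives at best the square root of an energy error, and it does not describe the law of the minimizer. Our argument uses an invariance of the sample. A measure-preserving shear near $\partial E^*$ turns the sample into another one with the same law. If the cut were too far from $E^*$, a shear moving it back would lower the optimal energy by more than concentration of measure allows. Applied to each frequency band, this gives an approximate Euler–Lagrange equation for the discrete interface.

### 1.1. Outline

Section 2 gives the setting and the results. Section 3 studies non-local curvature under shears, and Section 4 describes the discrete minimizers. Section 5 proves the approximate Euler–Lagrange equation. The main theorems are proved in Section 6, and three auxiliary lemmas in the Appendix.

## 2. Problem Setup and Main Results

Let $\mathcal M\subset\mathbb R^d$ be a smooth, compact, connected, orientable manifold without boundary, of dimension $m\ge2$. Let $\nu=\rho\,\mathrm{vol}_{\mathcal M}$ be a probability measure with smooth positive density. Write $\mathrm{Bal}(s)=\min\{s,1-s\}$.

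### 2.1. Discrete Set-Up

Let $X=(x_1,\dots,x_n)$ be independent samples from $\nu$, with empirical measure $\nu_n$. Let $\eta\ge0$ be non-increasing and supported in $[0,1]$, with $z\mapsto\eta(|z|)$ smooth. We normalize it by $\int_{\mathbb R^m}\eta(|z|)|z_1|\,dz=2$. Put
$$W(x,x')=\varepsilon^{-m-1}\eta\Big(\frac{|x-x'|}{\varepsilon}\Big),\qquad P_n(A)=\frac1{n^2}\sum_{x_i\in A,\ x_j\notin A}W(x_i,x_j).$$
A *Cheeger cut* $E_n$ is any minimizer of $P_n(A)/\mathrm{Bal}(\nu_n(A))$ among nonempty proper subsets of the sample. We measure errors by
$$\mathrm{err}(A,E)=\min\{\nu_n(A\Delta E),\ \nu_n(A\Delta E^c)\}.$$

### 2.2. Continuum Framework

Let $P(E)=\int_{\partial^*E}\rho^2\,d\mathcal H^{m-1}$ and $P_\varepsilon(E)=\int_E\int_{E^c}W\,d\nu\,d\nu$. A *Cheeger set* $E^*$ minimizes $P(E)/\mathrm{Bal}(\nu(E))$, and $\mathcal C$ denotes the minimum. We take $\nu(E^*)\le\frac12$, and we label $E_n$ so that $\mathrm{err}(E_n,E^*)=\nu_n(E_n\Delta E^*)$.

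Suppose $\Sigma=\partial E^*$ is smooth. Near $\Sigma$, let $y$ be the nearest point of $\Sigma$ and $\zeta$ the signed distance, negative in $E^*$. Write $d\mathrm{vol}=\mathrm{Jac}\,dy\,d\zeta$ and define the *height* $t=\int_0^\zeta\rho\,\mathrm{Jac}\,d\zeta'$. Then
$$d\nu=dy\,dt\quad\text{on a tube }U=\{|t|<4t_0\}.$$
Integrals with no indicated measure are over $(\Sigma,dy)$.

Let $E_v$ equal $\{t<v(y)\}$ in $U$ and $E^*$ elsewhere. The first and second variation formulas give
$$P(E_{sv})=P(E^*)+s\lambda\int v+\frac{s^2}2\int vLv+o(s^2),\qquad L=-\Delta_\Sigma+q. \tag{2.1}$$
Here $q$ is smooth, and $\lambda=\rho k_\Sigma+2\partial_\zeta\rho$ is constant, with $k_\Sigma$ the sum of the principal curvatures. We call $\lambda$ the weighted curvature and $L$ the Jacobi operator.

**Assumption 2.1.** The Cheeger set is unique up to complement and has smooth boundary. Moreover, one of the following holds.

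- **(I)** $\nu(E^*)<\frac12$, and $L$ is positive definite on $\mathcal V=L^2(\Sigma)$. In this case $\lambda=\mathcal C$.
- **(II)** $\nu(E^*)=\frac12$, $|\lambda|<\mathcal C$, and $L$ is positive definite on $\mathcal V=\{v\in L^2(\Sigma):\int v=0\}$.

These are the strict forms of the necessary conditions for minimality. They play the role of the strict case in [7], and they persist under small perturbations of $\rho$ (Section 6.3). Let $G$ be the inverse of the compression of $L$ to $\mathcal V$, extended by zero on $\mathcal V^\perp$.

Let $\sigma=-1$ on $E^*$ and $\sigma=1$ elsewhere. Put $\lambda_\varepsilon=P_\varepsilon(E^*)/\nu(E^*)$ in case (I) and $\lambda_\varepsilon=\lambda$ in case (II). The *bias* is the function $b=\lim_{\varepsilon\to0}b_\varepsilon$ on $\Sigma$, where
$$b_\varepsilon(y)=\varepsilon^{-2}\Big(\int_{\mathcal M}W(y,x')\sigma(x')\,d\nu(x')-\lambda_\varepsilon\Big).$$
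Lemma 3.1 shows that the limit exists.

### 2.3. Main Results

Set
$$r=(n\varepsilon^3)^{-1/2},\qquad \delta_n=\varepsilon^2+r.$$

**Assumption 2.2.** $\varepsilon=\varepsilon_n\to0$, $\ n\varepsilon^{m+2}\ge(\log n)^5$, and $n\varepsilon^5\to\infty$.

The last condition is automatic for $m\ge3$. It says that $\delta_n=o(\varepsilon)$.

**Theorem 2.3** (Rate for Cheeger cuts). *Under Assumptions 2.1 and 2.2,*
$$\mathrm{err}(E_n,E^*)=O_{\mathbb P}\Big(\varepsilon^2+\frac1{\sqrt{n\varepsilon^3}}\Big).$$
*For $m\le4$, the choice $\varepsilon=n^{-1/7}$ gives $O_{\mathbb P}(n^{-2/7})$. For $m\ge5$, the smallest permitted radius gives $O_{\mathbb P}\big(((\log n)^5/n)^{2/(m+2)}\big)$.*

To describe the interface, partition $\Sigma$ into cells $Q$ of diameter at most $\varepsilon_1=c_1\varepsilon$ and area $|Q|\asymp\varepsilon^{m-1}$, where $c_1$ is a small constant. The *column* over $Q$ is $U_Q=\{x\in U:y\in Q\}$. The displacement of the cut is the function
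$$h_n=\frac{\nu_n(E_n\cap U_Q)-\nu_n(E^*\cap U_Q)}{|Q|}\quad\text{on }Q.$$
Let $\bar\eta(s)=\int_{\mathbb R^{m-1}}\eta\big(\sqrt{s^2+|z|^2}\big)dz$ and $c_\eta=\|\bar\eta\|_{L^2(\mathbb R)}$. Let $\xi$ be Gaussian white noise on $\Sigma$.

**Theorem 2.4** (Limit law). *Suppose in addition that $\varepsilon^2/\delta_n\to\kappa\in[0,1]$. Then, in law in $L^1(\Sigma)$,*
$$\frac{h_n}{\delta_n}\ \Longrightarrow\ h_\infty=-G\big(\kappa b+(1-\kappa)\,c_\eta\sqrt\rho\,\xi\big).$$
*Moreover, $\mathrm{err}(E_n,E^*)/\delta_n\Longrightarrow\|h_\infty\|_{L^1(\Sigma)}$.*

For $m\le4$ the operator $G$ is Hilbert–Schmidt, so $h_\infty\in L^2(\Sigma)$ almost surely. For $m\ge5$, Assumption 2.2 forces $\kappa=1$, and so $\varepsilon^{-2}\,\mathrm{err}(E_n,E^*)\to\|Gb\|_1$ in probability.

For the lower bounds, fix a density $\rho_0$ satisfying Assumption 2.1, with interface $\Sigma_0$. Fix a large integer $N=N(m)$ and a small $\gamma_0>0$. Let $\mathcal P$ be the class of smooth probability densities with $\|\rho-\rho_0\|_{C^3}\le\gamma_0$ whose Cheeger set $E^*_\rho$ is bounded by a normal graph over $\Sigma_0$ of $C^N$ norm at most $\gamma_0$.

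**Theorem 2.5** (Optimality).

*(i) Theorem 2.3 holds uniformly over $\mathcal P$. Conversely, there is $c>0$ such that, for large $n$,*
$$\inf_{\widehat E}\ \sup_{\rho\in\mathcal P}\ \mathbb P_\rho\big(\mathrm{err}(\widehat E,E_\rho^*)\ge c\,n^{-2/7}\big)\ge c,$$
*where the infimum is over all estimators. Thus Cheeger cuts attain the minimax rate for $m\le4$, and attain it up to logarithms for $m=5$.*

*(ii) Let $m\ge5$, let Assumption 2.1 hold, and suppose $Gb\ne0$. For every sequence $\varepsilon\to0$ with $n\varepsilon^m\ge(\log n)^2$,*
$$\liminf_n\ \mathbb P\big(\mathrm{err}(E_n,E^*)\ge c\,n^{-2/(m+2)}(\log n)^{-5/2}\big)>0.$$

**Remark 2.6.** The results of [7] are stated for the uniform density and the indicator kernel. They also allow certain continuous families of Cheeger sets, and radii down to the connectivity scale. Our upper bound allows general densities. It does not cover the discontinuous kernel, such families, or radii below those of Assumption 2.2.

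### 2.4. Discussion of Literature for Random Minimal Surfaces

The idea of bounding the height of a random minimal surface by combining shift invariance of the environment with concentration of the ground energy is taken from Dembin, Elboim, Hadas and Peled [5]. Their model is a function on a lattice with exactly quadratic elastic energy, and a shift acts on it by an exact identity. Here the competitors are arbitrary sets of vertices, and a shear changes the edge weights. Much of our work goes into controlling these two effects. The limit law needs one further estimate, Lemma 5.2.

Identity (3.7) below is a discrete form of the non-local calibrations of Cabré [3] and Pagliari [14]. Lemmas 4.1 and 4.2 adapt the classical density and Caccioppoli estimates for almost minimal sets [12].

## 3. Quantitative Estimates for Non-Local Operators

Assumptions 2.1 and 2.2 are in force through Section 6.2, and $n$ is large. Constants depend on $\mathcal M,\rho,\eta$. We write $x_i=(y_i,t_i)$ and $\sigma_i=\sigma(x_i)$, and set
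$$\theta=\varepsilon+\Big(\frac{\log n}{n\varepsilon^{m+2}}\Big)^{1/2},\qquad\text{so that}\quad\theta\log(1/\varepsilon)\to0.$$
For $f$ on $\Sigma$, let $\hat f(y)$ be the supremum of $|f|$ over the ball of radius $C\varepsilon$ about $y$. Put
$$|v|_k=\sum_{l\le k}\widehat{\nabla^lv},\qquad \overline W(x,x')=\varepsilon^{-m-1}\mathbf 1_{|x-x'|\le C\varepsilon}.$$
The constant $C$ in these definitions is enlarged finitely many times without comment.

Write $Q\sim Q'$ if $\mathrm{dist}(Q,Q')\le\varepsilon_1$, allowing $Q=Q'$. We take $c_1$ so small that $W\gtrsim\varepsilon^{-m-1}$ between points of such columns whose heights differ by at most $7\varepsilon_1$. Divide $(-4t_0,4t_0)$ into equal intervals of length $\asymp\varepsilon^3$, with $0$ as an endpoint. A *box* is the product of a cell and one of these intervals.

### 3.1. Shears and non-local curvature

The shear $T_v$ maps $(y,t)$ to $(y,t+v(y))$ in $U$, with heights taken modulo $8t_0$, and is the identity outside $U$. It is a bijection preserving $\nu$. Hence $T_vX=(T_vx_1,\dots,T_vx_n)$ has the same law as $X$.

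Call a smooth $v$ *admissible* if $|v|_1+\varepsilon|v|_2\le t_0/2$. For $x=(y,t)$ with $|t|\le3t_0$, put
$$W^v(x,x')=W(T_vx,T_vx'),\qquad H^v(x)=\int_U W^v(x,x')\,\mathrm{sign}(t'-t)\,d\nu(x').$$
Define $H_n^v$ in the same way with $\nu_n$. We omit the superscript when $v=0$.

**Lemma 3.1.** *The functions $b_\varepsilon$ converge uniformly, and $H=\lambda+O(|t|+\varepsilon)$. For admissible $v$, we have $|W^v-W|\lesssim|v|_1(y)\overline W$ and*
$$|H^v-H-Lv|\lesssim(|t|+\varepsilon+|v|_1+\varepsilon|v|_2)\,|v|_2+\varepsilon|v|_3. \tag{3.1}$$

*Proof.* Work in a chart of $\Sigma$, and let $\iota(y,t)\in\mathbb R^d$ be the point with coordinates $(y,t)$. Write $x'=x+\varepsilon z$ in these coordinates, with $z=(z',z_m)$. For bounded $\pi=(\pi_0,\pi_1,\pi_2)$, let $W_{[\pi]}=\varepsilon^{-m-1}\eta(|\Xi|)$, where
$$\Xi=\varepsilon^{-1}\Big[\iota\big(y+\varepsilon z',\ t+\pi_0+\varepsilon(z_m+\pi_1\cdot z'+\tfrac12\pi_2[z',z'])\big)-\iota(y,t+\pi_0)\Big].$$
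This difference quotient is smooth in all variables across $\varepsilon=0$, so $|\partial_\pi W_{[\pi]}|\lesssim\overline W$. The bound on $W^v-W$ follows by taking $\pi_0=v(y)$, $\pi_2=0$, and $\pi_1$ equal to the mean of $\nabla v$ on the segment from $y$ to $y'$. For $\pi=(v,\nabla v,\varepsilon\nabla^2v)(y)$, Taylor's formula gives
$$|W^v-W_{[\pi]}|\lesssim\varepsilon^2|v|_3\overline W. \tag{3.2}$$

Let $\Gamma(\varepsilon,x,\pi)=\varepsilon\int W_{[\pi]}\,\mathrm{sign}(z_m)\,d\nu(x')$. Written as an integral in $z$, this is smooth across $\varepsilon=0$. The substitution $z\mapsto-z$ shows that it is odd in $(\varepsilon,\pi_2)$. Therefore
$$H^v(x)=\int_0^1\big(\partial_\varepsilon\Gamma+\nabla^2v(y):\partial_{\pi_2}\Gamma\big)(s\varepsilon,x,\pi_0,\pi_1,s\pi_2)\,ds+O(\varepsilon|v|_3).$$
Subtract the same expression for $v=0$, and expand about $\varepsilon=t=0$, $\pi=0$. This gives the two stated expansions, with some function in place of $\lambda$ and some second-order operator in place of $L$. To identify them, integrate the exact formula
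$$\frac d{ds}P_\varepsilon(E_{sv})=\int v(y)\,H^{sv}(y,0)\,dy, \tag{3.3}$$
let $\varepsilon\to0$, and compare with (2.1).

Finally, rescale in the same way in the coordinates $(y,\zeta)$. Then $\varepsilon H(y,0)$ extends to a smooth odd function of $\varepsilon$. Also $P_\varepsilon(E^*)$ extends to a smooth even function, because changing the sign of $\varepsilon$ exchanges the two sides of $\Sigma$. Hence $b_\varepsilon$ converges uniformly. ∎

**Lemma 3.2.** *There is a set $\mathcal G_0$ of configurations, determined by the points in $U$, with $\mathbb P(X\in\mathcal G_0)\ge1-n^{-10}$ and the following properties. Every box $B$ has $\nu_n(B)=(1+O(\theta))\nu(B)$. For $|t|\le3t_0$ and all admissible $v$,*
$$|H_n-H|\lesssim\theta,\qquad |(H_n^v-H_n)-(H^v-H)|\lesssim\theta|v|_2+\varepsilon|v|_3. \tag{3.4}$$

*Proof.* Boxes have measure $\asymp\varepsilon^{m+2}$, so Bernstein's inequality gives the counts.

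Fix $(x,\pi)$. The functions $W\,\mathrm{sign}(t'-t)$ and $\partial_\pi W_{[\pi]}\,\mathrm{sign}(t'-t)$ of $x'$ are bounded by $C\overline W$. By Bernstein's inequality, their integrals against $\nu_n-\nu$ are $O(\theta)$ outside an event whose probability is any prescribed negative power of $n$.

Take a union bound over a polynomially fine net of $(x,\pi)$. The smooth factors have polynomial Lipschitz constants. Moving $t$ to the net changes the sign only in boundedly many of the relevant boxes, which contribute $O(\varepsilon)$. The bounds therefore hold for all $(x,\pi)$. Integrate in $\pi$ and use (3.2). ∎

### 3.2. Band-limited functions

For $\chi\in C_c^\infty(\mathbb R)$ and $K\ge1$, the $k$-th derivatives of the kernel of $\chi(-\Delta_\Sigma/K^2)$ are bounded by $C_{k,l}K^{m-1+k}(1+K\,\mathrm{dist})^{-l}$ for every $l$. See [2, Proposition 2.1] and [10, Lemma 4.1]. Fix $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$, and call the resulting operator $\Pi_K$. The letter $K$ always denotes a power of two.

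Say that $v$ *has band $K$* if it is a combination of eigenfunctions of $-\Delta_\Sigma$ with eigenvalues at most $4K^2$. These functions form a space of dimension $O(K^{m-1})$. Since $v=\Pi_{2K}v$, the kernel bounds give, for $\ell\ge1/K$,
$$\|\nabla^kv\|_\infty\lesssim K^k\min\{\|v\|_\infty,K^{\frac{m-1}2}\|v\|_2\},\qquad \Big\|\sup_{B(\cdot,\ell)}|\nabla^kv|\Big\|_2\lesssim(K\ell)^{\frac{m-1}2}K^k\|v\|_2. \tag{3.5}$$

### 3.3. The relative energy

We describe a subset $E$ of the sample by the set $S$ of indices of the points of $E\Delta E^*$. Suppose that $|t_i|<2t_0$ on $S$. Put
$$\mu_S=\frac1n\sum_{i\in S}\sigma_i\delta_{x_i},\qquad a_S=\frac{|\mu_S|(U_Q)}{|Q|}\ \text{ on }Q,\qquad g_S(x)=\frac1n\sum_{i\in S}\overline W(x,x_i).$$
Let $W_{ij}=W(x_i,x_j)$ and $H_n^*(x)=\frac1n\sum_jW(x,x_j)\sigma_j$. Then
$$R(X;S):=P_n(E)-P_n(E^*)=\frac1{n^2}\sum_{i\in S,\,j\notin S}\sigma_i\sigma_jW_{ij}=\frac1n\sum_{i\in S}\sigma_iH_n^*(x_i)-\frac1{n^2}\sum_{i,j\in S}\sigma_i\sigma_jW_{ij}. \tag{3.6}$$

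An *inversion* is a pair of sample points in $U$ whose higher point is in $E$ and whose lower point is not. Let $I(S)$ be the sum of $n^{-2}W_{ij}$ over inversions. By antisymmetry of $\mathrm{sign}(t_j-t_i)$,
$$R(X;S)=\int H_n\,d\mu_S+2I(S). \tag{3.7}$$
The same identity holds for the weights $W^v$, with $H_n^v$ and the corresponding sum $I^v(S)$ over the same inversions.

## 4. Structure of the Discrete Minimizers

In this section $S$ corresponds to a Cheeger cut $E_n$, and $\mu=\mu_S$, $a=a_S$, $I=I(S)$. The first lemma is proved in the Appendix.

**Lemma 4.1.** *With probability tending to one, every Cheeger cut satisfies $\nu_n(S)=o(1)$, lies so that $|t_i|\lesssim\varepsilon+\nu_n(S)^{1/m}$ for $i\in S$, and obeys*
$$P_n(E_n)\le P_n(A)+C\nu_n(A\Delta E_n)\quad\text{for all }A. \tag{4.1}$$

Let $\Omega$ be the event on which these conclusions hold, $X\in\mathcal G_0$, and
$$|P_n(E^*)-P_\varepsilon(E^*)|\le\varepsilon^{1/2}r,\qquad|\nu_n(E^*)-\nu(E^*)|\le\varepsilon r. \tag{4.2}$$
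The two differences have second moments $O(1/(n\varepsilon))$ and $O(1/n)$, so $\mathbb P(\Omega)\to1$. We work on $\Omega$.

We measure the size of $S$ by
$$\mathcal N=\frac1n\sum_{i\in S}\min\{|t_i|,\varepsilon\},\qquad\text{and we put}\qquad\Psi(s)=\min\{s^2,\varepsilon|s|\}.$$
Choose a deterministic sequence $\bar\delta_n\to0$ that exceeds $2\max\{\varepsilon,\nu_n(S)\}$ on $\Omega$. A *scale* is a number $\delta=2^j\delta_n\le\bar\delta_n$ with $j\ge0$ an integer. It is *valid* if $\mathcal N\le\Psi(\delta)$. The largest scale is valid. For any scale, put
$$\beta=\min\{\delta,\varepsilon\},\qquad\tau=\varepsilon+\delta^{1/m},\qquad\mathcal B=\{\phi:\|\phi\|_2\le\beta,\ \|\phi\|_\infty\le\varepsilon\}.$$
Thus $\Psi(\delta)=\beta\delta$ and $\beta\ge\varepsilon^2$. Let $\mathcal B_K$ be the set of functions in $\mathcal B\cap\mathcal V$ with band $K$.

For the rest of the section $\delta$ is valid. All $o(1)$ terms are deterministic and uniform over valid scales.

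If $a\ge C\varepsilon^3$ on a cell, the box counts show that half the points of $S$ in its column have $|t_i|\gtrsim a$. Hence $\int\Psi(a)\lesssim\mathcal N+\varepsilon^6$. Also $\omega a\le\omega^2+\Psi(a)$ whenever $0\le\omega\le\varepsilon$. We obtain
$$\int\Psi(a)\lesssim\Psi(\delta),\qquad\int|\omega|\,a\lesssim\Psi(\delta)\ \ (\omega\in\mathcal B),\qquad\nu_n(S)\lesssim\delta. \tag{4.3}$$
The last bound comes from a constant $\omega$. In particular $|t_i|\lesssim\tau$ on $S$. Counting points in columns and in balls also gives
$$g_S\lesssim\varepsilon^{-2}\min\{\hat a,\varepsilon\}. \tag{4.4}$$

### 4.1. Inversions

Call the point of a pair with the larger $|t|$ its *outer* point. A pair with outer point $i$ and inner point $j$ is an inversion exactly when $i\in S$ and one of the following holds: $\sigma_j=\sigma_i$ and $j\notin S$, or $\sigma_j\ne\sigma_i$ and $j\in S$. Let $e_i$ be the contribution to $I$ of the inversions with outer point $i$.

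**Lemma 4.2.** *We have $I=o(\delta)$ and $R(X;S)=\lambda\mu(\mathcal M)+o(\delta)$. In case (II), $\mu(\mathcal M)=o(\delta)$. For Lipschitz $\omega\ge0$ on $\Sigma$,*
$$\sum_{|t_i|\ge\varepsilon_1/3}e_i\lesssim\frac{\Psi(\delta)}\varepsilon,\qquad\sum_i\omega(y_i)e_i\lesssim\int\hat\omega\,a+\mathrm{Lip}(\omega)\frac{\Psi(\delta)}\varepsilon. \tag{4.5}$$

*Proof.* By (3.7) and Lemmas 3.1 and 3.2, $R=\lambda\mu(\mathcal M)+2I+o(\delta)$. Compare the Cheeger ratios of $E_n$ and $E^*$, using (4.2). This gives $R\le\mathcal C\mu(\mathcal M)+o(\delta)$ in case (I), and $R\le-\mathcal C|\mu(\mathcal M)|+o(\delta)$ in case (II). The first assertions follow.

For $A\subset S$, (4.1) and (3.7) give $I(S)-I(S\setminus A)\lesssim\nu_n(A)$. Passing to $S\setminus A$ removes every inversion with outer point in $A$. Each new inversion has its outer point in $S\setminus A$ and its inner point in $A$. Thus
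$$\sum_{i\in A}e_i\le C\nu_n(A)+\frac1{n^2}\sum_{i\in S\setminus A,\ j\in A,\ |t_j|<|t_i|}W_{ij}.$$
For $A=\{i\in S:|t_i|\ge\varepsilon_1/3\}$, the last sum is empty and $\nu_n(A)\lesssim\mathcal N/\varepsilon$. This is the first bound in (4.5).

For the second, take $A=\{i\in S:\omega(y_i)>s\}$ and integrate in $s$. The last sum contributes at most $C\varepsilon\,\mathrm{Lip}(\omega)\int g_S\,d|\mu|$. By (4.3) and (4.4), $\int g_S\,d|\mu|\lesssim\varepsilon^{-2}\Psi(\delta)$. ∎

Let $u_Q(t)$ be the fraction of the sample points in the box over $Q$ at height $t$ that belong to $E_n$. Extend it by $\mathbf 1_{t<0}$ outside the tube. Define
$$h_Q=\int_{\mathbb R}(u_Q-\mathbf 1_{t<0})\,dt,\qquad f_{QQ'}(s)=\int_{\mathbb R}u_Q(t)\big(1-u_{Q'}(t-s)\big)dt,$$
$$J_Q=\sum_{Q'\sim Q}\int_0^{6\varepsilon_1}(f_{QQ'}+f_{Q'Q})\,ds,\qquad e_Q=\frac1{|Q|}\sum_{y_i\in Q}e_i.$$
We regard $h,J,e$ as piecewise constant functions on $\Sigma$. By the box counts,
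$$|h-h_n|\lesssim\theta a,\qquad|h|\lesssim a. \tag{4.6}$$

In the double integral defining $J_Q$, pairs of boxes at different levels count inversions of weight $W\gtrsim\varepsilon^{-m-1}$. Pairs at the same level contribute $O(\varepsilon^3\hat a)$. Hence
$$J\lesssim\varepsilon^2\hat e+\varepsilon^3\hat a,\qquad\int J\le\vartheta\,\varepsilon^2\delta \tag{4.7}$$
for a deterministic $\vartheta=\vartheta_n\to0$. Enlarge $\vartheta$ so that it dominates $\bar\delta_n$ and the $o(1)$ terms in Lemma 4.2. Let $K_1$ be a power of two with
$$K_1\asymp\vartheta^{1/4}\delta^{-1/2}.$$
Then $K_1\to\infty$ and $\varepsilon K_1\to0$. By (3.5), all functions in $\mathcal B_K$ with $K\le K_1$ are admissible.

**Lemma 4.3.** *For $K\le K_1$, $\phi\in\mathcal B_K$ and $|s|\le1$,*
$$|I^{s\phi}(S)-I(S)|\lesssim|s|\,\Psi(\delta)\min\{K^{2-1/m},\ \vartheta K^m\}.$$

*Proof.* For numbers in $[0,1]$,
$$u(1-u'')\le u(1-u')+u'(1-u''). \tag{4.8}$$
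Hence $f_{QQ''}(z+z')\le f_{QQ'}(z)+f_{Q'Q''}(z')$. Cells within distance $C\varepsilon$ are joined by chains of adjacent cells of bounded length, with repetitions allowed. For such cells we get $\int_0^{C\varepsilon}f_{QQ'}\lesssim\hat J$ on $Q$.

The inversions between their columns, weighted by $n^{-2}\overline W$, therefore total $O(\varepsilon^{-2}|Q|\hat J)$. By Lemma 3.1 and (4.7),
$$|I^{s\phi}-I|\lesssim|s|\,\varepsilon^{-2}\int|\phi|_1J\lesssim|s|\Big(\sum_i|\phi|_1(y_i)\,e_i+\varepsilon\int|\phi|_1a\Big).$$
Since $|\phi|_1\lesssim K^m\beta$, the middle expression is $O(|s|\vartheta K^m\Psi(\delta))$.

For the other bound, let $\ell=K^{1/m-1}$ and
$$\omega(y)=\sup_{y'}|\phi|_1(y')\big(1-\mathrm{dist}(y,y')/\ell\big)_+\ \ge\ |\phi|_1(y).$$
By (3.5), $\hat\omega\in CK^{3/2}\mathcal B$ and $\mathrm{Lip}(\omega)\lesssim K^{2-1/m}\varepsilon$. Apply (4.5) and (4.3). ∎

### 4.2. The signed displacement

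Errors on opposite sides of $\Sigma$ cancel in $h$. We show that this cancellation is negligible.

**Lemma 4.4.** *$\mathcal N\lesssim\int\Psi(h)+o(\Psi(\delta))$, and $\nu_n(S)=\|h\|_1+o(\delta)$.*

*Proof.* Fix a column and drop the index $Q$. Put
$$\alpha_+(s)=\int_s^\infty u\,dt,\qquad\alpha_-(s)=\int_{-\infty}^s(1-u)\,dt,\qquad\alpha=\min\{\alpha_+,\alpha_-\}.$$
Let $u_k$ be the mean of $u$ on $[k\varepsilon_1,(k+1)\varepsilon_1)$, and let $D=\sum_k(u_{k+2}+u_{k+3})(1-u_k)$. The inversions counted by $D$ have outer point with $|t|\ge\varepsilon_1/3$. So (4.5) gives $\sum_Q|Q|D_Q\lesssim\Psi(\delta)/\varepsilon$. We claim that
$$\int_{-\varepsilon_1}^{\varepsilon_1}\alpha\,ds\lesssim J+\varepsilon\tau D. \tag{4.9}$$

By (4.8), $u_l(1-u_k)\le D$ whenever $l\ge k+2$. Also $u=\mathbf 1_{t<0}$ for $|t|\ge C\tau$. There are three cases.

- If $u_1\ge\frac12$, then $1-u_k\le2D$ for $k\le-1$, and $1-u_0\le2J/\varepsilon_1^2$. Thus $\alpha_-(\varepsilon_1)\lesssim J/\varepsilon+\tau D$, which gives (4.9).
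- If $u_{-2}\le\frac12$, the symmetric argument bounds $\alpha_+(-\varepsilon_1)$.
- Otherwise $u_k\le2D$ for $k\ge3$, and $1-u_k\le2D$ for $k\le-4$. Replacing $u$ by $\mathbf 1_{t<0}$ outside $[-3\varepsilon_1,3\varepsilon_1]$ then changes $\alpha_\pm$ by $O(\tau D)$. For the modified function,
$$\int_{\mathbb R}\alpha\,ds\le\int_{\mathbb R}\big(u\alpha_-+(1-u)\alpha_+\big)ds=2\iint_{t>t'}u(t)(1-u(t'))\,dt\,dt'\le2J.$$

This proves (4.9). The integral of its right side over $\Sigma$ is $O(\vartheta\varepsilon^2\delta+\tau\Psi(\delta))=o(\Psi(\delta))$.

Let $\psi(t)$ be $t$ truncated to $[-\varepsilon_1,\varepsilon_1]$. Since $\alpha_+(s)-\alpha_-(s)=h-s$, we have $\int_s^\infty(u-\mathbf 1_{t<h})\,dt=\alpha(s)$. Consequently
$$\int_{\mathbb R}\psi\,(u-\mathbf 1_{t<0})\,dt=\int_0^h\psi\,dt+\int_{-\varepsilon_1}^{\varepsilon_1}\alpha\,ds.$$
After integration over $\Sigma$, the left side is at least $c\mathcal N-C\varepsilon^3\delta$. The first term on the right is at most $\Psi(h)$. This proves the first assertion.

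Next, $\alpha$ is $1$-Lipschitz, so (4.9) gives $\int\Psi(\alpha(0))=o(\Psi(\delta))$. As in (4.3), it follows that $\int\alpha(0)=o(\delta)$. The second assertion follows from $\int_{\mathbb R}|u-\mathbf 1_{t<0}|\,dt=|h|+2\alpha(0)$. ∎

**Lemma 4.5.** *For $\phi\in\mathcal B$, $\ \big|\int h\,(\phi-\Pi_{K_1}\phi)\big|\lesssim\vartheta^{1/4}\Psi(\delta)$.*

*Proof.* We have
$$h_Q-h_{Q'}=s+\int_{\mathbb R}\big(u_Q(t)-u_{Q'}(t-s)\big)dt\le s+f_{QQ'}(s).$$
Average over $s\in(0,z)$. A smooth local average $\tilde h$ of $h$ at scale $\varepsilon$ then satisfies
$$|h-\tilde h|+\varepsilon|\nabla\tilde h|\lesssim z+\hat J/z\qquad\text{for all }0<z\le\varepsilon.$$
Write $\phi-\Pi_{K_1}\phi=\operatorname{div}V$, with $V=\sum_{K>K_1}\nabla\Delta_\Sigma^{-1}(\Pi_K-\Pi_{K/2})\phi$. By the kernel bounds, $\omega=c(|\phi-\Pi_{K_1}\phi|+K_1|V|)$ belongs to $\mathcal B$.

Integrate by parts against $\tilde h$. Choose $z=z_0\omega(y)$ pointwise, where $z_0=\varepsilon\sqrt{\vartheta\delta}/\beta\le1$. By (4.7), the quantity to be estimated is at most
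$$\frac C{\varepsilon K_1}\Big(z_0\beta^2+\frac{\vartheta\varepsilon^2\delta}{z_0}\Big)\lesssim\frac{\beta\sqrt{\vartheta\delta}}{K_1}\lesssim\vartheta^{1/4}\beta\delta.\qquad∎$$

## 5. An Approximate Euler–Lagrange Equation

We use two facts about a bounded measurable function $F$ of the sample. Both are proved in the Appendix.

**Lemma 5.1.** *Let $\mathbb P(X\in\mathcal G)\ge\frac34$. Suppose that for each $X\in\mathcal G$ there are functions $c_i^X\ge0$ such that, for all $X'\in\mathcal G$,*
$$F(X')-F(X)\le\sum_{i:\,x_i'\ne x_i}c_i^X(x_i'),\qquad\sum_ic_i^X(x_i')^2\le B^2.$$
*Then $\mathbb P(X\in\mathcal G,\ |F-\operatorname{med}F|\ge zB)\le8e^{-z^2/8}$.*

**Lemma 5.2.** *Let $T$ be a bijection preserving $\nu$. Let $T^{(i)}X$ be obtained by applying $T$ to $x_i$ alone, and $X^{(i)}$ by resampling $x_i$. Then*
$$\big(\mathbb E|F(TX)-F(X)|^2\big)^2\le2\Big(\sum_i\mathbb E|F(X^{(i)})-F(X)|^2\Big)\Big(\sum_i\mathbb E|F(T^{(i)}X)-F(X)|^2\Big).$$

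### 5.1. Fluctuations of the optimal energy

The Cheeger constant itself fluctuates too much for our purpose, because $P_n(E^*)$ and $\nu_n(E^*)$ do. We therefore freeze these two quantities.

Fix a scale $\delta$ and a number $p$ with $|p-\nu(E^*)|\le\varepsilon r$. Define
$$\Phi(X;S)=\frac{P_\varepsilon(E^*)+R(X;S)}{\mathrm{Bal}(p+\mu_S(\mathcal M))},\qquad F(X)=\min_S\Phi(X;S).$$
The minimum is over *allowed* sets, namely those with $|t_i|<2t_0$ on $S$ and $\int\Psi(a_S)\le C_0\Psi(\delta)$. Here $C_0$ is a large fixed constant. Allowed sets satisfy (4.3), so the denominator is bounded below. Subsets of allowed sets are allowed.

Also put
$$Y_v(X)=P_n(E_v)-P_n(E^*),\qquad Z_v(X)=\nu_n(E_v)-\nu_n(E^*),$$
$$\mathcal D_v=|F(T_vX)-F(X)|,\qquad\mathring Y_v=Y_v(T_vX)-\mathbb EY_v,\qquad\mathring Z_v=Z_v(T_vX)-\int v.$$

**Proposition 5.3.** *Let $K\le K_1$ and $v\in\mathcal B_K$. The following hold uniformly in $p$.*

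*(i) For $z>0$, $\ \mathbb P\big(X\in\mathcal G_0,\ \mathcal D_v+|\mathring Y_v|+|\mathring Z_v|\ge z\,r\sqrt{\Psi(\delta)}\big)\le Ce^{-cz^2}$.*

*(ii) If $\delta=O(\delta_n)$ and $K=O(1)$, then $\mathbb E\mathcal D_v^2=o(r^2\delta^2)$.*

*Proof.* (i) Let $\mathcal G=\mathcal G_0\cup T_v\mathcal G_0$ and $w=1+\varepsilon^{-2}|v|_0$. Every configuration in $\mathcal G$ has three properties:

- each $\varepsilon$-ball contains $O(n\varepsilon^m)$ points of $U$;
- each column contains $O(n|Q|\varepsilon^2w)$ points of $E_v\Delta E^*$;
- for $|t|\le2t_0$, we have $\sigma H_n^*\ge-Cw$ and $|H_n^*|\lesssim w+|t|/\varepsilon^2$.

The first two follow from the box counts. On $\mathcal G_0$, the third holds with $1$ in place of $w$, because
$$0\le\sigma(H_n^*-H_n)\lesssim(|t|+\varepsilon^3)/\varepsilon^2.$$
Shearing both the sample and the evaluation point changes $H_n^*$ by $O(w)$. It changes $\sigma$ at that point only if $|t|\le|v|$. So the third property also holds on $T_v\mathcal G_0$.

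Let $S$ attain $F(X)$, where $X\in\mathcal G$. Then $|F(X)|\le C$, since the empty set is allowed and $R\ge-P_n(E^*)\ge-C$. Given any $X'$, first delete from $S$ the indices with $x_i'\ne x_i$, and then move those points. The resulting set is allowed for $X'$. By (3.6),
$$F(X')-F(X)\le\frac Cn\sum_{i:\,x_i'\ne x_i}\big(w(y_i)\mathbf 1_{i\in S}+g_S(x_i)+g_S(x_i')\big). \tag{5.1}$$
Only the lower bound on $\sigma H_n^*$ is needed here.

For $X'\in\mathcal G$, expand one factor $g_S$ as a sum over $S$ and apply (4.4) to the other. This gives
$$\frac1n\sum_ig_S(x_i')^2\lesssim\varepsilon^{-3}\int a_S\min\{\hat a_S,\varepsilon\}\lesssim\varepsilon^{-3}\Psi(\delta). \tag{5.2}$$
Since $|v|\le\varepsilon$, we also have
$$\frac1n\sum_{i\in S}w(y_i)^2\lesssim\delta+\varepsilon^{-3}\int|v|_0\,a_S\lesssim\varepsilon^{-3}\Psi(\delta).$$
So Lemma 5.1 applies to $F$ with $B=Cr\sqrt{\Psi(\delta)}$.

Next, $Y_v(X)=R(X;S_v)$, where $S_v$ indexes the points of $E_v\Delta E^*$. Delete and move the changed points as before, and then add those that land in $E_v\Delta E^*$. With $w_*=w\mathbf 1_{|t|\le C\varepsilon}$, the three properties and (3.6) give
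$$|Y_v(X')-Y_v(X)|+|Z_v(X')-Z_v(X)|\le\frac Cn\sum_{i:\,x_i'\ne x_i}\big(w_*(x_i)+w_*(x_i')\big)$$
for $X,X'\in\mathcal G$. Moreover $\int w_*^2\,d\nu_n\lesssim\varepsilon^{-3}\beta^2$ on $\mathcal G$. Thus Lemma 5.1 applies to $Y_v$ and $Z_v$ with the same $B$.

It remains to compare their medians and means. Write $Y_v=n^{-2}\sum_{i<j}\varphi(x_i,x_j)$, where
$$\varphi(x,x')=W(x,x')\big(|\mathbf 1_{E_v}(x)-\mathbf 1_{E_v}(x')|-|\mathbf 1_{E^*}(x)-\mathbf 1_{E^*}(x')|\big).$$
The projection $\varphi_1=\int\varphi(\cdot,x')\,d\nu(x')$ satisfies $|\varphi_1|\lesssim w_*$, by the continuum versions of the bounds above. Also $\iint\varphi^2\,d\nu\,d\nu\lesssim\beta\varepsilon^{-m-2}\le n\beta$. In the Hoeffding decomposition of $Y_v$, the linear part therefore has variance $O(r^2\beta^2)$. The quadratic part has variance $O(\beta/n)$, and so does $Z_v$. Note that
$$\beta/n\le\varepsilon r^2\beta^2. \tag{5.3}$$
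Medians and means thus differ by $O(B)$.

If $X\in\mathcal G_0$, both $X$ and $T_vX$ lie in $\mathcal G$. Since they have the same law, (i) follows.

(ii) We apply Lemma 5.2. We always have $|F|\lesssim n$, so configurations outside $\mathcal G_0$ contribute negligibly. By exchangeability and the bounds on (5.1), the first factor in that lemma is $O(r^2\delta^2)$.

By invariance of $\nu$, for the second factor it suffices to bound $\sum_i(F(T_{\pm v}^{(i)}X)-F(X))_+^2$ on $\mathcal G_0$. Now $\|v\|_\infty\lesssim\delta=o(\varepsilon)$. Let $S$ attain $F(X)$, and separate three kinds of indices.

- Suppose $|t_i|$ is within $C\delta$ of $0$ or $2t_0$. There are $O(n\delta|Q|)$ such indices in each column. By (4.4) and (5.1) with $w=1$, they contribute $O\big(\frac\delta n(1+\delta^2\varepsilon^{-4})\big)$.
- For the other $i\in S$, keep $S$ unchanged. The first sum in (3.6) changes by $O(\delta/(n\varepsilon^2))$, and there are $O(n\delta)$ such indices.
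- For the other $i\notin S$, keep $S$ unchanged. The change is $O(\delta g_S(x_i)/(n\varepsilon))$, and (5.2) applies.

Each kind contributes $O((\delta/\varepsilon)r^2\delta^2)$. Hence $\mathbb E\mathcal D_v^2\lesssim(\delta/\varepsilon)^{1/2}r^2\delta^2$. ∎

We need these estimates at the random value $p=\nu_n(E^*)$. Let $A_p\subset\{X\in\mathcal G_0\}$ be events determined by the indexed points in $U$, as are the events in Proposition 5.3. Conditionally on these points, $n\nu_n(E^*)$ is a known integer plus a binomial variable of variance at least $cn$. Each of its values has conditional probability $O(n^{-1/2})$. So, for fixed $z\ge1$ and large $n$,
$$\mathbb P(A_{\nu_n(E^*)})\le z^{-2}+Cz\sup_p\mathbb P(A_p). \tag{5.4}$$
From now on $p=\nu_n(E^*)$. This same value is used in both $F(X)$ and $F(T_vX)$.

### 5.2. Shearing the minimizer

Define
$$\gamma_K=\tau+\theta+\varepsilon K+\min\{K^{-1/m},\vartheta K^m\}.$$
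There are $O(\log(1/\delta))$ dyadic values $K\le K_1$, and $\varepsilon^2\le\delta\le\bar\delta_n$. Therefore
$$\sum_{K\le K_1}\gamma_K=o(1). \tag{5.5}$$

**Proposition 5.4.** *On $\Omega$, let $\delta$ be valid, $K\le K_1$, $\phi\in\mathcal B_K$ and $v=s\phi$ with $|s|\le1$. Then*
$$\int(hLv+\varepsilon^2b_\varepsilon v)+\mathring Y_v\ \ge\ -C\Big(\mathcal D_v+|\mathring Z_v|+\varepsilon^{1/2}r\delta+(s^2+|s|\gamma_K)K^2\Psi(\delta)\Big).$$

*Proof.* Let $S$ correspond to $E_n$. It is allowed, by (4.3). By (4.2), the difference between $\Phi(X;\cdot)$ and the true Cheeger ratio oscillates by $O(\varepsilon^{1/2}r\delta)$ over allowed sets. Thus $\Phi(X;S)\le F(X)+C\varepsilon^{1/2}r\delta$.

Let the points with $|t_i|\le t_0$ keep their membership in $E_n$ under the shear, and label the others according to $E^*$. Let $S'$ be the resulting index set for $T_vX$. Then $a_{S'}\le a+C(|v|_0+\varepsilon^3)$, so $S'$ is allowed if $C_0$ is large. Hence
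$$\Phi(T_vX;S')-\Phi(X;S)\ge-\mathcal D_v-C\varepsilon^{1/2}r\delta. \tag{5.6}$$

Apply (3.7) with the weights $W$ and $W^v$. The numerator of $\Phi$ changes by
$$\Delta R=\int(H_n^v-H_n)\,d\mu+2(I^v-I)+Y_v(T_vX).$$
By (3.5) and (4.3), $\int|v|_k\,a\lesssim|s|K^k\Psi(\delta)$. By (4.6),
$$\Big|\int Lv\,d\mu-\int hLv\Big|\lesssim\int(\theta|v|_2+\varepsilon|v|_3)\,a.$$
By (3.1) and (3.3),
$$\mathbb EY_v=\int vH(\cdot,0)+O(s^2K^2\beta^2+|s|\beta/n).$$
Combine these with (3.1), (3.4) and Lemma 4.3 to get
$$\Delta R=\int\big(hLv+vH(\cdot,0)\big)+\mathring Y_v+O\big((s^2+|s|\gamma_K)K^2\Psi(\delta)\big).$$

Let $\Delta\mathrm{Bal}$ be the change in the denominator. The left side of (5.6) equals $\Delta R-\Phi(X;S)\,\Delta\mathrm{Bal}$ divided by the new denominator. The argument of $\mathrm{Bal}$ changes by $\int v+\mathring Z_v$.

In case (I), $\Delta\mathrm{Bal}=\int v+\mathring Z_v$. Moreover $\Phi(X;S)=\lambda_\varepsilon+O((\vartheta+\varepsilon)\delta)$, by Lemma 4.2 and (4.2). In case (II), $\int v=0$ and $|\Delta\mathrm{Bal}|\le|\mathring Z_v|$. Since $H(\cdot,0)-\lambda_\varepsilon=\varepsilon^2b_\varepsilon$, the result follows in both cases. ∎

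## 6. Proofs of the Main Results

### 6.1. Proof of Theorem 2.3

*Step 1: one frequency band.* The set $\mathcal B_K$ is a symmetric convex body of dimension $O(K^{m-1})$. It therefore contains a symmetric net of at most $e^{CK^{m-1}}$ points on which each linear functional attains at least half its supremum.

For $\delta=2^j\delta_n$, set
$$s_{K,j}=2^{-j/6}\max\{K^{-1/4},(\log n)^{-5/4}\}.$$
Fix a large $M$. Let $\Omega_M\subset\Omega$ be the event that
$$\mathcal D_v+|\mathring Y_v|+|\mathring Z_v|\le M\,r\sqrt{\Psi(\delta)(K^{m-1}+j)}$$
for all scales, all $K\le K_1$, and all $v=s_{K,j}\phi$ with $\phi$ in the net. Proposition 5.3(i), a union bound and (5.4) give
$$\lim_{M\to\infty}\liminf_n\mathbb P(\Omega_M)=1.$$

Since $\Psi(\delta)\ge2^j\delta_n^2$,
$$r\sqrt{\Psi(\delta)(K^{m-1}+j)}\lesssim2^{-j/3}\,\frac{rK^{(m-5)/2}}{\delta_n}\,K^2\Psi(\delta)\le s_{K,j}^2K^2\Psi(\delta).$$
Indeed, the fraction is at most $K^{-1/2}$ if $m\le4$. If $m\ge5$, it is at most $(n\varepsilon^{m+2})^{-1/2}$, because $K\le1/\varepsilon$ and $\delta_n\ge\varepsilon^2$.

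Also $\varepsilon^{1/2}\delta\le\sqrt{\Psi(\delta)}$ and $\varepsilon^2|\int b_\varepsilon\phi|\lesssim2^{-j}\Psi(\delta)$. Apply Proposition 5.4 on the net and divide by $s_{K,j}$. On $\Omega_M$, for every valid scale,
$$\sup_{\phi\in\mathcal B_K}\Big|\int hL\phi\Big|\lesssim(\gamma_K+Ms_{K,j})K^2\Psi(\delta). \tag{6.1}$$

*Step 2: summing the bands.* Fix $K_0$ and let $\phi\in\mathcal B$. For $K_0<K\le K_1$, put $\phi_K=(\Pi_K-\Pi_{K/2})\phi$. Then $\psi=K^2(-\Delta_\Sigma)^{-1}\phi_K$ lies in $C\mathcal B_K$, and $\phi_K=K^{-2}(L\psi-q\psi)$. Apply (6.1) to $L\psi$ and (4.3) to $q\psi$. Summing over $K$ with (5.5), and adding Lemma 4.5, we obtain
$$\Big|\int h(\phi-\Pi_{K_0}\phi)\Big|\lesssim\big(K_0^{-2}+M2^{-j/6}K_0^{-1/4}+o(1)\big)\Psi(\delta). \tag{6.2}$$

*Step 3: low frequencies.* Let $\phi_0=\Pi_{K_0}\phi$. Then $LG\phi_0-\phi_0$ is a constant, equal to zero in case (I). Schauder estimates give $\|G\phi_0\|_{C^{2,1/2}}\le C(K_0)\beta$. Choose $K'$, depending only on $K_0$, so that $\psi=\Pi_{K'}G\phi_0$ satisfies
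$$\|L\psi-LG\phi_0\|_\infty\le K_0^{-2}\beta.$$
We have $\psi\in C(K_0)\mathcal B_{K'}$ and $\|h\|_1\lesssim\delta$. In case (II), $\int h=o(\delta)$. Thus (6.1) and (6.2) give
$$\sup_{\phi\in\mathcal B}\Big|\int h\phi\Big|\le\big(CK_0^{-2}+C(K_0)M2^{-j/6}+o(1)\big)\Psi(\delta).$$

*Step 4: conclusion.* The function $\phi=c\,\mathrm{sign}(h)\min\{|h|,\varepsilon\}$ lies in $\mathcal B$ for small $c$, because
$$\int\min\{|h|,\varepsilon\}^2\lesssim\min\{\varepsilon^2,\Psi(\delta)\}=\beta^2.$$
It satisfies $\int h\phi=c\int\Psi(h)$.

Take the smallest valid scale. If $j\ge1$, then $\mathcal N>\Psi(\delta/2)\ge\Psi(\delta)/4$. Lemma 4.4 now gives
$$1\le CK_0^{-2}+C(K_0)M2^{-j/6}+o(1).$$
Fix $K_0$ so that the first term is less than $\frac12$. Then $2^j\le CM^6$ for large $n$. By (4.3), $\nu_n(E_n\Delta E^*)\le CM^6\delta_n$ on $\Omega_M$. ∎

### 6.2. Proof of Theorem 2.4

Fix $M$, and fix $j=j(M)$ so that $\delta=2^j\delta_n$ is valid on $\Omega_M$. Then $\beta=\delta$ for large $n$. By (4.6) and Lemma 4.4,
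$$\|h-h_n\|_1=o(\delta_n),\qquad\mathrm{err}(E_n,E^*)=\|h\|_1+o(\delta_n).$$
So it suffices to study $h$. Testing (6.2) with all $\phi$ such that $\|\phi\|_\infty\le c\delta$ gives
$$\|h-\Pi_{K_0}h\|_1\le C(M)\big(K_0^{-1/4}+o(1)\big)\delta_n. \tag{6.3}$$

For bounded $\phi$ on $\Sigma$, define
$$\xi_n(\phi)=\varepsilon^{-2}\int_U\sigma\,\phi(y)\,\bar\eta(\zeta/\varepsilon)\,d(\nu_n-\nu).$$
Its variance is $r^2\big(c_\eta^2\int\rho\phi^2+o(1)\big)$, and each summand is $O(r/\sqrt{n\varepsilon})$. By Lindeberg's theorem, the finite-dimensional laws of $\xi_n/r$ converge to those of $c_\eta\sqrt\rho\,\xi$.

Fix a band-limited $\phi\in\mathcal V$ with $\|\phi\|_2\le1$. Let $v=s\delta_n\phi$, with $0<|s|\le1$ fixed. For $x\notin E_v\Delta E^*$, the projection in the proof of Proposition 5.3 is
$$\varphi_1(x)=\sigma(x)\int_\Sigma\int_0^{v(y')}W(x,x')\,dt'dy'=\sigma(x)\,\varepsilon^{-2}\big(v(y)\bar\eta(\zeta/\varepsilon)+o(\delta_n)\big).$$
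Everywhere, $\varphi_1=O(\delta_n\varepsilon^{-2})$, and it vanishes for $|t|\ge C\varepsilon$. Since $\delta_n=o(\varepsilon)$,
$$\|\varphi_1\circ T_v-\sigma\varepsilon^{-2}v\,\bar\eta(\zeta/\varepsilon)\|_{L^2(\nu)}=o(\delta_n\varepsilon^{-3/2}).$$
With (5.3), this gives $\mathring Y_v=s\delta_n\xi_n(\phi)+o_{\mathbb P}(\delta_n^2)$ and $\mathring Z_v=o_{\mathbb P}(\delta_n^2)$. Proposition 5.3(ii) and (5.4) give $\mathcal D_v=o_{\mathbb P}(\delta_n^2)$.

Apply Proposition 5.4 with both signs of $s$, and divide by $|s|\delta_n$. On $\Omega_M$,
$$\Big|\int(hL\phi+\varepsilon^2b\phi)+\xi_n(\phi)\Big|\le C(M,\phi)|s|\delta_n+o_{\mathbb P}(\delta_n).$$
Let $n\to\infty$, then $s\to0$, then $M\to\infty$. This shows that the left side is $o_{\mathbb P}(\delta_n)$.

Now let $\phi_0$ be an eigenfunction of $\Delta_\Sigma$, and approximate $G\phi_0$ by $\Pi_{K'}G\phi_0$ as in Step 3. We obtain
$$\int h\phi_0=-\varepsilon^2\int b\,G\phi_0-\xi_n(G\phi_0)+o_{\mathbb P}(\delta_n).$$
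Hence $\Pi_{K_0}h/\delta_n\Rightarrow\Pi_{K_0}h_\infty$ for each $K_0$. Also $\Pi_{K_0}h_\infty\to h_\infty$ in $L^1$ almost surely. Together with (6.3), this proves convergence in law in $L^1(\Sigma)$. ∎

### 6.3. Proof of Theorem 2.5

*Stability of the continuum problem.* Consider densities within distance $\gamma_0$ of $\rho_0$ in $C^{2,1}$. As $\gamma_0\to0$, their Cheeger sets converge in $L^1$ to $E^*_{\rho_0}$, up to complement. These sets are uniformly almost minimal. Their boundaries therefore converge as $C^{1,\alpha}$ graphs [12, 17], and then in $C^{2,\alpha}$ by Schauder estimates.

In case (I) they satisfy the equation "weighted curvature $=P/\nu$". In case (II) they have constant weighted curvature and measure $\frac12$. Indeed, any other measure would force the absolute curvature to equal the Cheeger constant, contradicting $|\lambda|<\mathcal C$.

Assumption 2.1 says that the linearization of these equations is invertible. By the inverse function theorem, for small $\gamma_0$ they have only one solution near $\Sigma_0$. That solution is the unique Cheeger set, and the non-degeneracy conditions hold uniformly.

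*Uniformity in (i).* Besides these conditions and finitely many derivatives of $\Sigma$, the proof of Theorem 2.3 uses only three derivatives of $\rho$. Indeed, $\partial_\zeta t=\rho\,\mathrm{Jac}$, so both $\iota$ and $\partial_t\iota$ are bounded in $C^3$ on $\mathcal P$. Hence $\Gamma$ and $\partial_\pi\Gamma$ are bounded in $C^2$, which gives the expansions in Lemma 3.1 and a bound on $\|q\|_{C^1}$. In the coordinates $(y,\zeta)$ the density appears only as a factor, so the parity argument bounds $b_\varepsilon$ in terms of $\|\rho\|_{C^3}$.

Finally, any sequence in $\mathcal P$ has a subsequence converging in $C^2$ to a density with a unique Cheeger set. The compactness proof of Lemma 4.1 applies along that subsequence, so the lemma is also uniform.

*The lower bound in (i).* Let $\ell=n^{-1/7}$, and let $f\ne0$ be smooth on $\Sigma_0$ with $\int f=0$. In the coordinates of $\rho_0$, put $E'=E_{c\ell^2f}$. This set has the same measure as $E^*_{\rho_0}$.

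Let $\lambda'$ be its ratio $P/\nu$ in case (I), and let $\lambda'=\lambda$ in case (II). Write its weighted curvature as $\lambda'-2g$. Then $g=O(c\ell^2)$ in every $C^k$.

Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=0$, $\chi'(0)=1$, and integral zero on each half-line. Using normal coordinates $(y',\zeta')$ for $\partial E'$, set
$$\rho'=\rho_0+\ell\,\chi(\zeta'/\ell)\,g(y')/\mathrm{Jac}'.$$
This leaves the total mass, the mass of $E'$ and the perimeter of $E'$ unchanged. It makes the weighted curvature of $E'$ equal to $\lambda'$. Also $\|\rho'-\rho_0\|_{C^3}=O(c)$. For small $c$, stability shows that $E'$ is the Cheeger set of $\rho'$ and that $\rho'\in\mathcal P$.

The $\chi^2$-divergence between the two densities is $O(c^2\ell^7)=O(c^2/n)$. For small $c$, the laws of the two samples are therefore within total variation distance $\frac12$. Under either law, $\mathrm{err}(E',E^*_{\rho_0})\gtrsim c\ell^2$ with probability tending to one. Since $\mathrm{err}$ satisfies the triangle inequality, any estimator has error $\gtrsim c\,n^{-2/7}$ with probability at least $\frac14-o(1)$ under one of the two laws. This is Le Cam's two-point argument.

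*Proof of (ii).* Along indices with $n\varepsilon^{m+2}\ge(\log n)^5$, the claim follows from Theorem 2.4. For the remaining indices, put $k=n\varepsilon^m$ and $\ell=\varepsilon/\sqrt k$. Then $\ell\ge n^{-2/(m+2)}(\log n)^{-5/2}$ and $\ell\ge\varepsilon^4$. We show that $\nu_n(S)\gtrsim\ell$ with probability bounded below.

Call $x_i$ *unstable* if
$$|t_i|\le\ell\quad\text{and}\quad\sigma_i(H_n^*(x_i)-\lambda)\le-2\ell/\varepsilon^2.$$
Let $M_\pm$ be the empirical mass of the unstable points with $\sigma_i=\pm1$.

At a fixed point with $|t|\le\ell$, the sum $H_n^*$ has mean $\lambda+O(\ell/\varepsilon^2)$ and standard deviation $\asymp\ell/\varepsilon^2$. At two such points more than $3\varepsilon$ apart, the standardized sums converge uniformly to independent Gaussians. Hence $\mathbb E[M_+M_-]\gtrsim\ell^2$.

Since $\sqrt k\ge\log n$, with probability at least $1-n^{-10}$ each $\varepsilon$-ball contains $O(\sqrt k)$ points with $|t|\le\ell$. On that event $M_\pm\lesssim\ell$. Therefore both $M_+$ and $M_-$ are $\gtrsim\ell$ with probability bounded below.

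Let $\sigma'=1-2\cdot\mathbf 1_{E_n}$, and define $H'$ as $H_n^*$ with $\sigma'$ in place of $\sigma$. Exchanging $x_i\in E_n$ with $x_j\notin E_n$ cannot lower the cut, so
$$H'(x_j)\ge H'(x_i)-C/(k\varepsilon).$$
Hence, for at least one of the two values of $\sigma'$, all sample points with that value satisfy $\sigma'(H'-\lambda)\ge-\ell/\varepsilon^2$.

An unstable point of that sign either belongs to $S$ or has $g_S\gtrsim|H'-H_n^*|\ge\ell/\varepsilon^2$. On the other hand, the ball counts give
$$\frac1n\sum_{|t_i|\le\ell}g_S(x_i)\lesssim\frac\ell{\varepsilon^2}\,\nu_n(S).$$
Thus $\min\{M_+,M_-\}\lesssim\nu_n(S)$. ∎

## Appendix

*Proof of Lemma 4.1.* Let $\mathcal C_n$ be the minimal discrete ratio. Testing with $E^*$ gives $\mathcal C_n\le\mathcal C+o(1)$ with probability tending to one. Since $E_n$ minimizes $P_n-\mathcal C_n\mathrm{Bal}(\nu_n(\cdot))$, (4.1) follows.

Partition $\mathcal M$ into pieces of diameter $O(\varepsilon')$ and volume $\asymp\varepsilon'^m$, where $\varepsilon'/\varepsilon\to0$ slowly. With probability tending to one, every piece has $1+o(1)$ times its expected number of points. For a subset $A$ of the sample, let $f_A$ be the fraction of points in each piece that belong to $A$. For fixed $\gamma>0$,
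$$P_n(A)\ge(1-o(1))\iint\varepsilon^{-m-1}\eta\Big(\frac{|x-x'|}\varepsilon+\gamma\Big)f_A(x)\big(1-f_A(x')\big)\,d\nu\,d\nu. \tag{A.1}$$
By symmetry, the same bound holds with $\frac12|f_A(x)-f_A(x')|$ in place of the product.

Let $\tilde f$ be a smooth local average of $f_A$ at scale $c\varepsilon$. By (A.1), $\|\nabla\tilde f\|_1\lesssim P_n(A)$, and $\|f_A-\mathbf 1_{\tilde f>s}\|_1\lesssim\varepsilon P_n(A)$ for $s\in(\frac13,\frac23)$. The coarea formula and the isoperimetric inequality on $\mathcal M$ give
$$P_n(A)\gtrsim\min\{\nu_n(A)/\varepsilon,\ \nu_n(A)^{(m-1)/m}\}\qquad\text{if }\nu_n(A)\le\tfrac12. \tag{A.2}$$
In particular $\mathrm{Bal}(\nu_n(E_n))\ge c$.

We now use [8, Theorem 4.1 and Lemma 4.4]. They state that bounded functions with bounded non-local total variation at scales $\varepsilon\to0$ are precompact in $L^1$. They also state that the lower limit of these energies is at least $\int\rho^2|Df|$ times the kernel's moment against $|z_1|$, where $f$ is the limit. Both statements pass from Euclidean domains to $\mathcal M$ through nearly isometric charts.

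Apply them to $f_{E_n}$ and let $\gamma\to0$. Every limit $f$ satisfies $\int\rho^2|Df|\le\mathcal C\,\mathrm{Bal}(\int f\,d\nu)$. It is an indicator function, by the bound on $f_A-\mathbf 1_{\tilde f>s}$. It is therefore the indicator of $E^*$ or of its complement. This proves $\nu_n(S)=o(1)$.

Finally, let $x\in E_n\setminus E^*$ have distance $\ell>C\varepsilon$ from $\Sigma$. For $s\le\ell$, put $A_s=E_n\cap B(x,s)$ and $V(s)=\nu_n(A_s)\le\nu_n(S)$. Removing $x$ alone in (4.1) shows that a fixed fraction of its weighted degree lies in $E_n$. Hence $V(2\varepsilon)\gtrsim\varepsilon^m$. Removing $A_s$ gives
$$P_n(A_s)\lesssim\varepsilon^{-1}\big(V(s+2\varepsilon)-V(s)\big)+V(s).$$
By (A.2) and $V=o(1)$, the quantity $V^{1/m}$ increases by at least $c\varepsilon$ at each step of length $2\varepsilon$. Thus $\ell^m\lesssim\nu_n(S)$. Points of $E^*\setminus E_n$ are treated by taking complements. ∎

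*Proof of Lemma 5.1.* Talagrand's inequality [16, Theorem 4.1.1] states that, in a product space,
$$\mathbb P(A')\,\mathbb P\big(d_T(\cdot,A')\ge z\big)\le e^{-z^2/4},\qquad d_T(\omega,A')=\sup_{|c|_2\le1}\ \inf_{\omega'\in A'}\ \sum_{\omega_i\ne\omega_i'}c_i.$$

Take two independent samples $X^0,X^1$ and a uniform $\omega\in\{0,1\}^n$. Let $X^\omega$ have coordinates $x_i^{\omega_i}$. Then $X^\omega$ and $X^{1-\omega}$ are independent samples. Conditionally on $X^0,X^1$, define
$$A=\{\omega:\ X^\omega,X^{1-\omega}\in\mathcal G,\ F(X^\omega)\le a,\ F(X^{1-\omega})\ge a+zB\},\qquad A'=1-A.$$
For $\omega\in A$, the weights $c_i^{X^\omega}(x_i^{1-\omega_i})/B$ show that $d_T(\omega,A')\ge z$. The sets $A$ and $A'$ have the same probability, which is therefore at most $e^{-z^2/8}$. Averaging over $X^0,X^1$ gives
$$\mathbb P(X\in\mathcal G,\ F\le a)\ \mathbb P(X\in\mathcal G,\ F\ge a+zB)\le e^{-z^2/8}.$$
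Take first $a$, and then $a+zB$, to be a median. ∎

*Proof of Lemma 5.2.* Let $F=\sum_{A\subset\{1,\dots,n\}}F_A$ be the orthogonal Hoeffding decomposition. Composition with $T^{(i)}$ is a unitary operator $\mathsf U_i$. It preserves each Hoeffding space and fixes $F_A$ when $i\notin A$.

With $\mathsf U=\prod_i\mathsf U_i$, telescoping gives $\|(\mathsf U-1)F_A\|\le\sum_{i\in A}\|(\mathsf U_i-1)F_A\|$. This norm is also at most $2\|F_A\|$. Hence
$$\|(\mathsf U-1)F_A\|^2\le2|A|^{1/2}\|F_A\|\Big(\sum_i\|(\mathsf U_i-1)F_A\|^2\Big)^{1/2}.$$
Sum over $A$, apply the Cauchy–Schwarz inequality, and use
$$\sum_A|A|\,\|F_A\|^2=\tfrac12\sum_i\mathbb E|F(X^{(i)})-F(X)|^2.\qquad∎$$
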